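\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Differentially Private Stable Matchings with Polylogarithmic Capacities via a Monotone Multidimensional AboveThreshold Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A school admissions market can be cleared by publishing one cutoff per school and letting each student attend her favorite school that admits her. Kannan, Morgenstern, Roth, and Wu (SODA 2015) gave differentially private cutoffs that induce an $\alpha$-approximately stable matching when each of the $m$ schools has $\widetilde\Omega(\sqrt m/(\eps\alpha))$ seats. We show that no polynomial dependence on $m$ is needed. For arbitrary preferences, our polynomial-time $(\eps,\delta)$-private algorithm leaves only $O(\eps^{-1}\log n\log(1/\delta))$ seats empty at any school that turns a student away, where $n$ bounds the size of the market. This is optimal up to one logarithmic factor. Polylogarithmic capacities also suffice under pure differential privacy.

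Our tool is a variant of the Multidimensional AboveThreshold (MAT) mechanism of Dhulipala et al. MAT charges a person for every coordinate that she ever influences, which here can be all $m$ schools. We prove that if the queries are monotone and only the final state is released, she need only be charged for her largest influence at \emph{a single state}. The same theorem gives private Walrasian prices. For unit-demand bidders, it reduces the supply required by Hsu et al.\ (STOC 2014) from $\widetilde O(1/(\eps\alpha^3))$ to $\widetilde O(1/(\eps\alpha^2))$ under pure privacy, and to $\widetilde O(1/(\eps\alpha))$ under approximate privacy.
\end{abstract}

\section{Introduction}

The sparse vector technique \cite{DNRRV09,DR14} lets a differentially private \cite{DMNS06} algorithm compare many queries with a threshold at the price of one. Dhulipala, Henzinger, Li, Liu, Sricharan, and Zhu \cite{DHLLSZ25} extended it to many thresholds at once. Their \emph{Multidimensional AboveThreshold} (MAT) mechanism runs one noisy test per coordinate. Its privacy cost is governed by
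\begin{equation}\label{eq:summax}
\sum_{\text{coordinates }j}\ \max_{\text{queries}}\ (\text{influence of one record on coordinate }j),
\end{equation}
and not by the number of coordinates. This suits graph algorithms, since an edge only ever influences its two endpoints.

The classical algorithms for clearing markets are also made of threshold tests, as each school or seller asks whether its demand has reached its capacity. A student holds one offer at a time. However, she may hold an offer from every school at some point, so \eqref{eq:summax} can equal the number of schools. We show that for a broad class of monotone processes the sum and the maximum in \eqref{eq:summax} can be exchanged, provided that only the final state is published (Theorem~\ref{thm:privacy}).

We now describe the consequences, which are summarized in Table~\ref{tab:results}. Further related work is in the appendix. Throughout, there are $m$ schools or goods, with public capacities $C_1,\dots,C_m\ge1$, and $n\le N$ participants, where $N$ is public. We assume $\eps\in(0,1]$ and $\alpha,\beta,\delta\in(0,1/2]$. Our algorithms are run by a trusted curator.

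\paragraph{Stable Matching.}
Each student $s$ strictly ranks the schools that are acceptable to her. She also has a rank $\rho_j(s)\in\{1,\dots,J\}\cup\{\infty\}$ at each school $j$. Smaller ranks are better, $\infty$ means unacceptable, and the finite ranks at a school are distinct. Both her preferences and her ranks are private. School $j$ \emph{turns away} $s$ if $\rho_j(s)<\infty$ and $s$ prefers $j$ to her assignment. Following Kannan, Morgenstern, Roth, and Wu \cite{KMRW15}, a matching of mutually acceptable pairs is \emph{$\alpha$-stable} if
\begin{itemize}
\item[(S1)] no school exceeds its capacity;
\item[(S2)] no school turns away a student while enrolling one of worse rank; and
\item[(S3)] every school $j$ that turns a student away enrolls at least $(1-\alpha)C_j$ students.
\end{itemize}
The case $\alpha=0$ is stability in the sense of Gale and Shapley \cite{GS62}. A matching $\mu$ is \emph{school-dominant} if, for every stable matching $\mu^*$ and every school $j$, the students in $\mu(j)\setminus\mu^*(j)$ all outrank those in $\mu^*(j)\setminus\mu(j)$.

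A vector of \emph{cutoffs} $x\in\{0,\dots,J\}^m$ admits $s$ to $j$ when $\rho_j(s)\le x_j$. It \emph{induces} the matching in which each student takes her favorite acceptable school among those that admit her. Kannan et al.\ gave $(\eps,\delta)$-private cutoffs that induce an $\alpha$-stable, school-dominant matching when all capacities are $\widetilde\Omega(\sqrt m/(\eps\alpha))$. The factor $\sqrt m$ comes from composing $m$ private counters, and they can reduce it when students list only a few schools. To our knowledge, it has remained open whether a polynomial dependence on $m$ is necessary for general preferences.

\medskip
\emph{Our contributions.} We show that it is not.

\begin{theorem}\label{thm:sm}
There is an $(\eps,\delta)$-differentially private algorithm, running in time polynomial in $N,m,J$, that outputs cutoffs with the following property. With probability at least $1-\beta$, the induced matching satisfies (S1) and (S2), is school-dominant, and leaves at most
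\[
\Gamma=O\big(\eps^{-1}\log(mJ/\beta)\log(1/\delta)\big)
\]
seats empty at each school that turns a student away. In particular, it is $\alpha$-stable if every $C_j\ge\Gamma/\alpha$.
\end{theorem}

\begin{theorem}\label{thm:sm-pure}
There is an $\eps$-differentially private algorithm, running in time polynomial in $N,m,J$, whose cutoffs induce an $\alpha$-stable, school-dominant matching with probability at least $1-\beta$, provided that every $C_j\ge c\,\eps^{-1}\alpha^{-2}\log^2(mJN/(\alpha\beta))$. Here $c$ is an absolute constant.
\end{theorem}

When $J$, $1/\beta$ and $1/\delta$ are polynomial in $m$, Theorem~\ref{thm:sm} is within one logarithmic factor of the following lower bound. The bound applies even to algorithms that do not use cutoffs.

\begin{theorem}\label{thm:lb}
Let all capacities equal an integer $C\ge2$, and let $J\ge3C$ and $N\ge3mC$. If an $(\eps,\delta)$-jointly private algorithm outputs an $\alpha$-stable matching with probability at least $2/3$ on every input, then
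\[
\alpha C\ \ge\ \frac1\eps\ln\frac{2}{3(1/m+\delta/\eps)}-2 .
\]
This includes the case $\delta=0$.
\end{theorem}

\paragraph{Walrasian Equilibrium.}
Now there are $C_j$ copies of good $j$, and each bidder wants at most one copy of each good. Her private valuation satisfies gross substitutes \cite{KC82}, has marginal values in $[0,1]$, and makes use of at most $b$ goods. The case $b=1$ is maximum-weight matching.

Hsu, Huang, Roth, Roughgarden, and Wu \cite{HHRRW14} initiated the study of this problem under joint privacy. For $b=1$, their $\eps$-private auction achieves welfare $\OPT-\alpha n$ with supply $\widetilde O(1/(\eps\alpha^3))$. It uses price increments of order $\alpha$ and may leave an $\alpha$ fraction of the bidders unsatisfied.

\medskip
\emph{Our contributions.} We satisfy every bidder and obtain a multiplicative welfare guarantee. The required supply depends only logarithmically on the price increment $\xi$.

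\begin{theorem}\label{thm:walras}
Let $1/\xi$ be a positive integer. There is an $(\eps,\delta)$-jointly private algorithm that posts private prices and allocates bundles so that, with probability at least $1-\beta$:
\begin{itemize}
\item no good is oversold, and each good $j$ with a positive price sells at least $(1-\alpha)C_j$ copies;
\item every bidder's utility is within $b\xi$ of the best possible at the posted prices; and
\item the welfare is at least $(1-\alpha)\OPT-nb\xi$.
\end{itemize}
It requires supplies $C_j\ge c\,b\,(\eps\alpha)^{-1}\log(mN/(\xi\beta))\log(1/\delta)$ for an absolute constant $c$, and it makes $\mathrm{poly}(N,m,1/\xi)$ demand queries. The same holds with $\delta=0$ if $C_j\ge c\,b\,\eps^{-1}\alpha^{-2}\log^2(mN/(\xi\alpha\beta))$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Problem} & \textbf{Privacy} & \textbf{Capacity or supply} & \textbf{Citation}\\
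\midrule
$\alpha$-stable matching & $(\eps,\delta)$ & $\widetilde O(\sqrt m/(\eps\alpha))$ & \cite{KMRW15}\\
 & $(\eps,\delta)$ & $O(\log n\log(1/\delta)/(\eps\alpha))$ & Theorem~\ref{thm:sm}\\
 & $\eps$ & $O(\log^2 n/(\eps\alpha^2))$ & Theorem~\ref{thm:sm-pure}\\
 & $(\eps,\delta)$ & $\Omega(\log\min\{m,\eps/\delta\}/(\eps\alpha))$ & Theorem~\ref{thm:lb}\\
\midrule
Unit-demand auction & $\eps$ & $\widetilde O(1/(\eps\alpha^3))$ & \cite{HHRRW14}\\
 & $\eps$ & $O(\log^2 n/(\eps\alpha^2))$ & Theorem~\ref{thm:walras}\\
 & $(\eps,\delta)$ & $O(\log n\log(1/\delta)/(\eps\alpha))$ & Theorem~\ref{thm:walras}\\
\bottomrule
\end{tabular}
\caption{Capacity requirements when $N,m,J,1/\alpha,1/\beta,1/\xi$ are at most polynomial in $n$.}
\label{tab:results}
\end{table}

\section{Technical Overview}

\paragraph{Monotone MAT.}
Consider school-proposing deferred acceptance. Each school relaxes its cutoff, one rank at a time, for as long as its demand is below its capacity. As in MAT, we give each school its own noisy threshold test, but we make three changes. A school that has stopped \emph{resumes} if it loses enough students. Its noise is attached to its current cutoff and is \emph{reused} whenever that cutoff is tested again. Finally, only the last vector of cutoffs is released.

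\paragraph{Why the history is not charged.}
With reused noise, the output is the least fixed point of a monotone system, so it does not depend on the order of the moves. For the analysis we may therefore let any chosen school move only when all the others have stopped. In that order, the first time the school stops is the end of the whole process. Hence, conditioned on the noise of the other schools, each school runs an ordinary one-dimensional AboveThreshold (Lemma~\ref{lem:least}).

\paragraph{Privacy.}
We gradually increase the weight of one student from $0$ to $1$ and differentiate the probability of an event. The derivative has two parts. The first comes from the tests at which the schools finally stop. As in MAT, it is a sum over coordinates, but all of its terms are evaluated at the same final state. The second comes from the tests that were passed along the way. It is a sum $\Lambda$ of stopping hazards, each weighted by the student's influence on that test.

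The main step is to show that $\Lambda$ has an exponential tail that does not depend on $m$ (Lemma~\ref{lem:hazard}). For one sequential process this is the argument of Gupta et al.\ \cite{GLMRT10}: a large hazard cannot be survived for long. Here the $m$ one-dimensional processes are defined through different conditionings and are dependent. We instead plant a stop at one of the passed tests. Monotonicity shows that the modified run retains all the hazard accumulated before that test. This gives a self-bounding inequality for $\E e^{a\Lambda}$.

\paragraph{Pure privacy.}
Adding a participant never increases the probability of an outcome by more than a fixed factor. Subsampling turns such a one-sided bound into pure privacy \cite{GKKMS24}. The difficulty is accuracy, since the cutoffs must also clear the unsampled market and there are too many cutoff vectors for a union bound. We use the approximate privacy of the mechanism to show that its output generalizes from the sample.

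\section{Differential Privacy Background}

A \emph{dataset} $\cD$ is a set of participants, each with a distinct identifier in $[N]$ and a private type. Two datasets are \emph{neighbors} if one is obtained from the other by adding a participant. Changing a participant's type takes two such steps.

\begin{definition}
Two distributions $P,P'$ are \emph{$(\eps,\delta)$-close} if $P(\cO)\le e^\eps P'(\cO)+\delta$ and $P'(\cO)\le e^\eps P(\cO)+\delta$ for all events $\cO$. An algorithm is \emph{$(\eps,\delta)$-differentially private} if its output distributions on any two neighbors are $(\eps,\delta)$-close. An algorithm that gives an outcome to each participant is \emph{$(\eps,\delta)$-jointly private} \cite{KPRU14} if the joint distributions of the outcomes of the members of $\cD$, on inputs $\cD$ and $\cD\cup\{s\}$, are always $(\eps,\delta)$-close. We omit $\delta$ when it is zero.
\end{definition}

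Suppose that an algorithm publishes a private signal and that each participant's outcome depends only on this signal and her own data. Then the algorithm is jointly private, by post-processing. This is the \emph{billboard lemma} of \cite{HHRRW14}.

We also use group privacy. If $P$ and $P'$ are joined by a chain of $k$ pairs of $(\eps,\delta)$-close distributions, then $P'(\cO)\le e^{\eps k}(P(\cO)+\delta/\eps)$. Running times assume exact real arithmetic and exact sampling of the noise.

\section{Monotone Multidimensional AboveThreshold}

A \emph{state} is a vector $x\in\{0,\dots,J\}^m$. States are ordered coordinatewise.

\begin{definition}
A function $g$ from states to $\mathbb R_{\ge0}^m$ is a \emph{monotone query} if
\[
x\le x'\ \text{ and }\ x_j=x'_j\quad\Longrightarrow\quad g_j(x)\ge g_j(x').
\]
It is \emph{$\Delta$-bounded} if $\sum_j g_j(x)\le\Delta$ for every state $x$.
\end{definition}

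Each participant $s$ has a $\Delta$-bounded monotone query $g^s$, determined by her identifier and type. We think of $g^s_j(x)$ as her demand for $j$. The total demand $f=\sum_{s\in\cD}g^s$ is again a monotone query. Note that $\Delta$ bounds $\max_x\sum_jg_j(x)$, whereas \eqref{eq:summax} corresponds to $\sum_j\max_xg_j(x)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Monotone MAT}\label{alg:mat}
\KwIn{Private monotone query $f$, public thresholds $T_1,\dots,T_m$, rate $\kappa>0$.}
Draw independent \emph{marks} $\omega_{j,i}\sim\mathrm{Exp}(1)$ for $j\in[m]$ and $0\le i<J$\;
Set $\nu_{j,i}\gets-\kappa^{-1}\ln\omega_{j,i}$ and $x\gets0$\;
\While{some $j$ has $x_j<J$ and $f_j(x)+\nu_{j,x_j}<T_j$}{
 $x_j\gets x_j+1$ for the smallest such $j$\;
}
Release only the final state $X\gets x$\;
\end{algorithm}

Algorithm~\ref{alg:mat} makes at most $mJ$ moves. Its privacy guarantee is the following.

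\begin{theorem}\label{thm:privacy}
Let $f$ be a monotone query and let $g$ be a $\Delta$-bounded monotone query. Let $P_0$ and $P_1$ be the distributions of $X$ on inputs $f$ and $f+g$. For every nonempty set $\cO$ of states,
\begin{equation}\label{eq:twosided}
P_1(\cO)\le e^{\kappa\Delta}P_0(\cO)
\qquad\text{and}\qquad
\ln\frac2{P_1(\cO)}\le e^{2\kappa\Delta}\ln\frac2{P_0(\cO)} .
\end{equation}
In particular, Algorithm~\ref{alg:mat} is $(\eps,\delta)$-differentially private for $\kappa=\eps/(4\Delta\ln(2/\delta))$.
\end{theorem}

\subsection{Reduction to One Dimension}

Let $r_j(x)=\exp(\kappa(f_j(x)-T_j))$. We call coordinate $j$ \emph{halted} at $x$ if $x_j=J$ or $\omega_{j,x_j}\le r_j(x)$. The algorithm increments coordinates that are not halted until none remains. The next observation is immediate from monotonicity.

\begin{observation}\label{obs:halt}
If $x\le y$, $x_j=y_j$, and $j$ is halted at $y$, then $j$ is halted at $x$.
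\end{observation}

\begin{lemma}\label{lem:least}
Fix the marks, a coordinate $j$, and $i\in\{0,\dots,J\}$.
\begin{enumerate}
\item[(a)] Among the states $y$ with $y_j=i$ at which every $k\ne j$ is halted, there is a least one, denoted $y^{j,i}$. It depends neither on $f_j$ nor on the marks of coordinate $j$.
\item[(b)] Every state $z$ visited by the algorithm with $z_j\le i$ satisfies $z\le y^{j,i}$.
\item[(c)] $X_j$ is the least $i$ such that $j$ is halted at $y^{j,i}$, and $X=y^{j,X_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of states in (a) is nonempty, since we may set all other coordinates to $J$. By Observation~\ref{obs:halt}, it is closed under coordinatewise minima. Its definition involves only the coordinates $k\ne j$ of $f$ and their marks. This proves (a).

Fix any state $y$, and suppose that the run leaves the box $\{x:x\le y\}$. The move that leaves it increments some $k$ at a state $x\le y$ with $x_k=y_k$. By Observation~\ref{obs:halt}, $k$ is not halted at $y$. For $y=y^{j,i}$ this forces $k=j$, so the run stays in the box until $x_j$ exceeds $i$. This proves (b). It also shows that $X\le y$ whenever all coordinates are halted at $y$.

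For (c), all coordinates are halted at $X$, so $y^{j,X_j}\le X$. The reverse inequality is (b). Thus $X=y^{j,X_j}$, and $j$ is halted there. If $j$ is halted at some $y^{j,i}$, then all coordinates are halted there. Hence $X\le y^{j,i}$ and $X_j\le i$.
\end{proof}

For $i<J$, write
\[
r_{j,i}=r_j(y^{j,i}),\qquad w_{j,i}=g_j(y^{j,i}).
\]
These quantities are determined by the marks of the coordinates other than $j$. By Lemma~\ref{lem:least}(c), $X_j$ is the first $i$ with $\omega_{j,i}\le r_{j,i}$, or $J$ if there is none.

\subsection{The Hazard Bound}

Call a pair $p=(j,i)$ with $i<J$ \emph{reached} if $X_j\ge i$. Define
\[
\Lambda=\sum_{p\text{ reached}}w_p\min\{\omega_p,r_p\}.
\]

\begin{lemma}\label{lem:hazard}
For any monotone query $f$, any $\Delta$-bounded monotone query $g$, and $0<a<1/\Delta$, the run on input $f$ satisfies $\E\,e^{a\Lambda}\le1/(1-a\Delta)$.
\end{lemma}

\begin{proof}
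List the reached pairs as follows. First come the pairs $(j,i)$ with $i<X_j$, in the order in which the algorithm moves $x_j$ from $i$ to $i+1$. Then come the pairs $(j,X_j)$ with $X_j<J$, in order of $j$. Let $S_p$ be the sum of the terms of $\Lambda$ that are listed before $p$. Then
\begin{equation}\label{eq:telescope}
\frac{e^{a\Lambda}-1}{a}=\int_0^\Lambda e^{az}\,dz=\sum_{p\text{ reached}}w_p\int_0^{\min\{\omega_p,r_p\}}e^{a(S_p+w_pu)}\,du .
\end{equation}
Let $\omega^{p\gets u}$ denote the marks $\omega$ with $\omega_p$ replaced by $u$. We claim that, whenever $p$ is reached under $\omega$ and $0<u<\min\{\omega_p,r_p\}$,
\begin{equation}\label{eq:plant}
\Lambda(\omega^{p\gets u})\ \ge\ S_p(\omega)+w_p(\omega)\,u .
\end{equation}

To prove the claim, write $p=(j,i)$ and $\omega'=\omega^{p\gets u}$. The states $y^{j,0},\dots,y^{j,J}$ are the same under $\omega$ and $\omega'$. Since $p$ is reached and $u<r_p$, Lemma~\ref{lem:least}(c) gives $X(\omega')=y^{j,i}$. So $p$ contributes exactly $w_pu$ to $\Lambda(\omega')$. Now let $q=(k,i')$ be listed before $p$ under $\omega$. We check two facts.
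\begin{itemize}
\item \emph{The pair $q$ is reached under $\omega'$.} If $i=X_j(\omega)$, then $X(\omega')=X(\omega)$ and this is clear. Otherwise, let $z$ be the state from which the run under $\omega$ makes the move $p$. The move $q$ came earlier, so $z_k>i'$. By Lemma~\ref{lem:least}(b), $z\le y^{j,i}=X(\omega')$.
\item \emph{The term of $q$ does not decrease.} Lowering a mark keeps halted coordinates halted, so $y^{k,i'}(\omega')\le y^{k,i'}(\omega)$. Both states have $k$th coordinate $i'$. Monotonicity of $g$ and $f$ gives $w_q(\omega')\ge w_q(\omega)$ and $r_q(\omega')\ge r_q(\omega)$. The mark $\omega_q$ is unchanged.
\end{itemize}
All terms of $\Lambda(\omega')$ are nonnegative, so \eqref{eq:plant} follows.

Substitute \eqref{eq:plant} into \eqref{eq:telescope} and take expectations:
\[
\frac{\E e^{a\Lambda}-1}{a}\le\sum_p\E\Big[\one\{p\text{ reached}\}\,w_p\int_0^{r_p}\one\{\omega_p>u\}\,e^{a\Lambda(\omega^{p\gets u})}\,du\Big].
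\]
Whether $p$ is reached does not depend on $\omega_p$, and neither do $w_p$, $r_p$, or $\omega^{p\gets u}$. Averaging over $\omega_p$ therefore replaces $\one\{\omega_p>u\}$ by $e^{-u}$. This is also the density of $\omega_p$ at $u$. Hence the summand for $p=(j,i)$ equals
\[
\E\big[\one\{p\text{ reached},\ \omega_p\le r_p\}\,w_p\,e^{a\Lambda}\big]=\E\big[\one\{X_j=i\}\,g_j(X)\,e^{a\Lambda}\big],
\]
where we used $X=y^{j,X_j}$. Summing over $p$ gives
\[
\frac{\E e^{a\Lambda}-1}{a}\le\E\Big[\sum_jg_j(X)\,e^{a\Lambda}\Big]\le\Delta\,\E e^{a\Lambda}.
\]
There are finitely many states, so $\Lambda$ is bounded and we may rearrange.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:privacy}}

\begin{proof}
For $\mathbf t\in[0,1]^m$, run the algorithm on the monotone query with coordinates $f_j+t_jg_j$, and let $F(\mathbf t)=\Pr[X\in\cO]$. We have $F>0$. Indeed, any state $x$ is output when the marks $\omega_{j,i}$ with $i<x_j$ are large enough and the marks $\omega_{j,x_j}$ are small enough.

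The output is determined by the position of each mark $\omega_{j,i}$ relative to the finitely many numbers $r_j(x)$ with $x_j=i$. The logarithms of these numbers are affine in $t_j$, so their order changes at only finitely many values of $t_j$. Thus $F$ is continuous, and it is smooth near all but finitely many points of the diagonal. Let $h(t)=F(t,\dots,t)$. Then $h(0)=P_0(\cO)$ and $h(1)=P_1(\cO)$, and $h'=\sum_j\partial F/\partial t_j$ outside those points.

Fix $j$ and condition on the marks of the other coordinates. This fixes the states $y^{j,i}$, which do not depend on $t_j$. By Lemma~\ref{lem:least}(c), the output is $y^{j,i}$ with conditional probability
\[
\pi_i=(1-e^{-r_{j,i}})\prod_{i'<i}e^{-r_{j,i'}},
\]
where the first factor is omitted for $i=J$. Since $\partial r_{j,i}/\partial t_j=\kappa w_{j,i}r_{j,i}$,
\[
\frac{\partial\ln\pi_i}{\partial t_j}=\kappa\,w_{j,i}\,\frac{r_{j,i}}{e^{r_{j,i}}-1}-\kappa\sum_{i'<i}w_{j,i'}r_{j,i'},
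\]
again with the first term omitted for $i=J$. The fraction lies in $[0,1]$. Averaging over the other marks gives
\[
-\kappa\,\E\Big[\one\{X\in\cO\}\sum_{i<X_j}w_{j,i}r_{j,i}\Big]\le\frac{\partial F}{\partial t_j}\le\kappa\,\E\big[\one\{X\in\cO\}\,g_j(X)\big].
\]
For $i<X_j$ we have $r_{j,i}=\min\{\omega_{j,i},r_{j,i}\}$. Summing over $j$ therefore yields
\begin{equation}\label{eq:ode}
-\kappa\,h(t)\,\E[\Lambda\mid X\in\cO]\ \le\ h'(t)\ \le\ \kappa\Delta\,h(t),
\end{equation}
where $\Lambda$ refers to the run on $f+tg$. The upper bound integrates to the first inequality in \eqref{eq:twosided}.

For the second, apply Jensen's inequality and Lemma~\ref{lem:hazard} with $a=1/(2\Delta)$:
\[
\E[\Lambda\mid X\in\cO]\le2\Delta\ln\E\big[e^{\Lambda/(2\Delta)}\mid X\in\cO\big]\le2\Delta\ln\frac2{h(t)} .
\]
By \eqref{eq:ode}, the function $U(t)=\ln(2/h(t))$ satisfies $U'\le2\kappa\Delta U$. Hence $U(1)\le e^{2\kappa\Delta}U(0)$, as required.

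Finally, let $\kappa=\eps/(4\Delta\ln(2/\delta))$. Then $\kappa\Delta\le\eps$, so $P_1(\cO)\le e^\eps P_0(\cO)$. Also $2\kappa\Delta\le1$, so $e^{2\kappa\Delta}-1\le4\kappa\Delta$. If $P_0(\cO)\ge\delta$, it follows that
\[
\ln\frac{P_0(\cO)}{P_1(\cO)}=U(1)-U(0)\le4\kappa\Delta\ln\frac2\delta=\eps .
\]
In all cases, $P_0(\cO)\le e^\eps P_1(\cO)+\delta$.
\end{proof}

\section{Private Market Clearing}

Call a dataset \emph{regular} if each $g^s$ takes values in $[0,1]^m$, each $g^s(0)=0$, and incrementing $x_j$ at any state changes $g^s_j$ for at most one participant $s$. Subsets of regular datasets are regular. Regularity is needed only for accuracy. From now on we assume $\Delta\ge1$.

\subsection{Approximate Privacy}

\begin{theorem}\label{thm:clear}
Let $\Gamma=1+8\Delta\eps^{-1}\ln(2/\delta)\ln(2mJ/\beta)$. There is an $(\eps,\delta)$-differentially private algorithm whose output $X$ on a regular dataset satisfies the following with probability at least $1-\beta$. For every $j$, we have $f_j(X)<C_j$, and if $X_j<J$ then $f_j(X)\ge C_j-\Gamma$.
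\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:mat} with $\kappa=\eps/(4\Delta\ln(2/\delta))$ and $T_j=C_j-R-1$, where $R=\kappa^{-1}\ln(2mJ/\beta)$. Privacy follows from Theorem~\ref{thm:privacy}.

An $\mathrm{Exp}(1)$ variable $\omega$ satisfies $\Pr[|\ln\omega|>z]\le2e^{-z}$. So with probability at least $1-\beta$, all $|\nu_{j,i}|\le R$. Assume this event. Initially $f_j=0<C_j$. Moves of other coordinates do not increase $f_j$, by monotonicity. Coordinate $j$ moves only when $f_j<T_j+R=C_j-1$, and the move increases $f_j$ by at most $1$. Hence $f_j<C_j$ throughout.

If $X_j<J$, then $j$ is halted by its test at $X$. Therefore $f_j(X)\ge T_j-R=C_j-\Gamma$.
\end{proof}

\subsection{Pure Privacy}

\begin{theorem}\label{thm:clear-pure}
There is an absolute constant $c$ and an $\eps$-differentially private algorithm with the following guarantee. Suppose that the dataset is regular and that every $C_j\ge c\,\Delta\eps^{-1}\alpha^{-2}\ln^2(mJN/(\alpha\beta))$. Then, with probability at least $1-\beta$, every $j$ has $f_j(X)<C_j$, and every $j$ with $X_j<J$ has $f_j(X)\ge(1-\alpha)C_j$.
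\end{theorem}

\begin{proof}
Set
\[
p=1-e^{-\eps},\qquad\eta=\frac\alpha{12},\qquad\delta_0=\frac{\beta\eta}{8N},\qquad L=\ln\frac{8m}\beta .
\]
Keep each participant $s$ independently with probability $p$, and let $B_s$ indicate that she is kept. On the sample, whose demand is $\hat f=\sum_sB_sg^s$, run the algorithm of Theorem~\ref{thm:clear} with parameters $(\eta,\delta_0,\beta/2)$ and capacities
\[
\hat C_j=e^{-3\eta}pC_j-L/\eta .
\]
Let $\kappa$ and $\Gamma$ be the rate and the error of this call. Then $\kappa\Delta\le\eta$ and $\Gamma=O(\Delta\alpha^{-1}\ln^2(mJN/(\alpha\beta)))$. Since $p\ge\eps/2$, for large $c$ we have
\begin{equation}\label{eq:cap}
\alpha pC_j/2\ \ge\ 2L/\eta+\Gamma .
\end{equation}
In particular, $\hat C_j\ge1$.

\emph{Privacy.} Let $P$ and $P'$ be the output distributions on $\cD$ and $\cD\cup\{s\}$. Then $P'=(1-p)P+pQ$, where $Q$ is the distribution given that $s$ is kept. Apply the first inequality of \eqref{eq:twosided} to each sample from $\cD$. This gives $Q\le e^{\kappa\Delta}P\le2P$ pointwise. Hence
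\[
e^{-\eps}P=(1-p)P\le P'\le(1+p)P\le e^\eps P.
\]

\emph{The sample remains nearly uniform given $X$.} Number the participants $1,\dots,n$, and let
\[
q_s=\Pr[B_s=1\mid X,B_1,\dots,B_{s-1}].
\]
Fix $s$ and the values of $B_1,\dots,B_{s-1}$. Let $P_0$ and $P_1$ be the conditional distributions of $X$ given $B_s=0$ and $B_s=1$. They are mixtures, with the same weights, of pairs covered by Theorem~\ref{thm:privacy}. So they are $(\eta,\delta_0)$-close, and $P_1\le e^\eta P_0$ pointwise.

The set $\cO=\{x:P_1(x)<e^{-2\eta}P_0(x)\}$ satisfies $P_0(\cO)\le e^{-\eta}P_0(\cO)+\delta_0$. Thus $P_1(\cO)\le P_0(\cO)\le2\delta_0/\eta$. By Bayes' rule, $q_s/p$ lies between $1$ and $P_1(X)/P_0(X)$. A union bound over $s$ shows that, with probability at least $1-\beta/4$,
\begin{equation}\label{eq:post}
e^{-2\eta}p\le q_s\le e^{2\eta}p\qquad\text{for all }s.
\end{equation}

\emph{Accuracy.} Condition on $X$ and fix $j$. The numbers $a_s=g^s_j(X)\in[0,1]$ are now constants. For $\theta\in\{\eta,-\eta\}$, convexity gives
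\[
\E[e^{\theta a_sB_s}\mid X,B_1,\dots,B_{s-1}]\le\exp\big((e^\theta-1)a_sq_s\big).
\]
Therefore $\exp\big(\theta\sum_sa_sB_s-(e^\theta-1)\sum_sa_sq_s\big)$ has expectation at most $1$. By Markov's inequality and a union bound, with probability at least $1-\beta/4$ it is at most $e^L$ for all $j$ and both values of $\theta$. Combine this with \eqref{eq:post}, using $e^\eta-1\le\eta e^\eta$ and $1-e^{-\eta}\ge\eta e^{-\eta}$. We obtain
\begin{equation}\label{eq:gen}
e^{-3\eta}pf_j(X)-L/\eta\ \le\ \hat f_j(X)\ \le\ e^{3\eta}pf_j(X)+L/\eta\qquad\text{for all }j.
\end{equation}
With probability at least $1-\beta$, both \eqref{eq:gen} and the guarantee of Theorem~\ref{thm:clear} hold. Then $\hat f_j(X)<\hat C_j$ and the left side of \eqref{eq:gen} give $f_j(X)<C_j$. If $X_j<J$, then $\hat f_j(X)\ge\hat C_j-\Gamma$. The right side of \eqref{eq:gen} and \eqref{eq:cap} now give
\[
f_j(X)\ge(1-6\eta)C_j-(2L/\eta+\Gamma)/p\ge(1-\alpha)C_j.\qedhere
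\]
\end{proof}

\section{Private Stable Matching}

\subsection{Algorithms from Monotone MAT}

We first show that leaving one seat empty at every school already implies school dominance. The counting argument is of the kind used to compare market-clearing cutoffs in \cite{AL16}.

\begin{lemma}\label{lem:dominant}
If cutoffs $x$ induce a matching $\mu$ with $|\mu(j)|<C_j$ for all $j$, then $\mu$ is school-dominant.
\end{lemma}

\begin{proof}
Let $\mu^*$ be stable. Let $x^*_j$ be the worst rank in $\mu^*(j)$ if $j$ is full, and let $x^*_j=J$ otherwise. By stability, $x^*$ induces $\mu^*$.

Let $W=\{j:x_j>x^*_j\}$. Every school in $W$ is full in $\mu^*$. Consider a student with $\mu^*(s)\in W$. Under $x$ she is still admitted to $\mu^*(s)$, and she gains no admission outside $W$. So $\mu(s)\in W$. Hence $\sum_{j\in W}|\mu(j)|\ge\sum_{j\in W}C_j$, which forces $W=\emptyset$. Thus $x\le x^*$.

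Now let $s\in\mu(j)\setminus\mu^*(j)$ and $s'\in\mu^*(j)\setminus\mu(j)$. The student $s'$ chose $j$ under $x^*$ and has no additional options under $x$. She would choose $j$ again if it admitted her. Therefore $\rho_j(s')>x_j\ge\rho_j(s)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sm} and~\ref{thm:sm-pure}]
Let $g^s_j(x)=1$ if student $s$ chooses school $j$ under cutoffs $x$, and let $g^s_j(x)=0$ otherwise. This query is $1$-bounded.

To see that it is monotone, suppose that $x\le x'$, $x_j=x'_j$, and $s$ chooses $j$ under $x'$. Under $x$, she is still admitted to $j$ and has no new options, so she chooses $j$ again.

The dataset is regular. Indeed, nobody is admitted at $x=0$, and incrementing $x_j$ admits at most one more student because ranks are distinct.

Apply Theorem~\ref{thm:clear} or Theorem~\ref{thm:clear-pure} with $\Delta=1$, and publish $X$. School $j$ enrolls $f_j(X)<C_j$ students. This gives (S1), and Lemma~\ref{lem:dominant} gives school dominance. If $j$ turns away $s$, then $X_j<\rho_j(s)\le J$. Every student enrolled at $j$ has rank at most $X_j$, which gives (S2). Since $X_j<J$, the lower bound on $f_j(X)$ applies. This bounds the number of empty seats and gives (S3).
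\end{proof}

\begin{remark}
By the billboard lemma, the matching is jointly private. Kannan et al.\ use this property to derive approximate truthfulness for students. Truthfulness alone does not require privacy. Student-proposing deferred acceptance with capacities $C_j-1$ is strategy-proof for students \cite{DF81,Roth82}, and it is school-dominant by Lemma~\ref{lem:dominant}. The substance of our theorems is the privacy guarantee.
\end{remark}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $k=\lceil\alpha C\rceil+1$, so that $k\le C$. In the base dataset $\cD_0$, each school $j$ has $2C$ students who accept only $j$. Their ranks at $j$ are $k+1,\dots,k+2C$. Let $s_j$ be the one of rank $C+1$. The dataset $\cD_j$ adds $k$ students who accept only $j$ and have ranks $1,\dots,k$ there.

Consider an $\alpha$-stable matching for $\cD_j$. If $s_j$ were matched, then by (S2) so would be the $C$ students who outrank her, contradicting (S1). If $s_{j'}$ were unmatched for some $j'\ne j$, then by (S2) school $j'$ would enroll at most $C-k<(1-\alpha)C$ students, contradicting (S3).

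Let $\cO_j$ be the event that $s_j$ is the only unmatched student among $s_1,\dots,s_m$. We have shown that $\cO_j$ has probability at least $2/3$ on $\cD_j$. These events are disjoint, so one of them has probability at most $1/m$ on $\cD_0$. They concern only members of $\cD_0$, so joint privacy and group privacy give
\[
2/3\le e^{\eps k}(1/m+\delta/\eps).
\]
The theorem follows because $k\le\alpha C+2$.
\end{proof}

\section{Private Walrasian Equilibrium}

Bidder $s$ has a valuation $v_s$ on subsets of $[m]$, with $v_s(\emptyset)=0$ and marginal values in $[0,1]$. Every bundle has a sub-bundle of at most $b$ goods with the same value. A bundle $S$ is \emph{demanded} at prices $p$ if it maximizes $v_s(S)-p(S)$, where $p(S)=\sum_{j\in S}p_j$. The \emph{gross substitutes} condition says that if $S$ is demanded at $p$ and $p'\ge p$, then some bundle demanded at $p'$ contains $\{j\in S:p'_j=p_j\}$.

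\begin{proof}[Proof of Theorem~\ref{thm:walras}]
We run a descending auction in which each price falls for one bidder at a time. Let $J=N/\xi$. At state $x$, the posted price of good $j$ and its price for the bidder with identifier $s$ are
\[
p_j=1-\xi\lfloor x_j/N\rfloor
\qquad\text{and}\qquad
p^s_j=1-\xi\lfloor(x_j+N-s)/N\rfloor .
\]
Then $p^s_j\in\{p_j,p_j-\xi\}$ and $p^s_j\ge0$. Also, $p_j>0$ if and only if $x_j<J$.

Among the bundles demanded at $p^s$, bidder $s$ takes the one that minimizes $\sum_{j\in S}2^j$. Let $g^s(x)$ be its indicator vector. This bundle has at most $b$ goods, so $g^s$ is $b$-bounded. For a small enough $\zeta>0$ and every state, it is the unique demanded bundle at the prices $p^s_j+\zeta2^j$. These prices are nonincreasing in $x$, so gross substitutes implies that $g^s$ is monotone.

At $x=0$ all prices equal $1$, so $g^s(0)=0$. Incrementing $x_j$ changes the prices of at most one bidder. Hence the dataset is regular.

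Apply Theorem~\ref{thm:clear} or Theorem~\ref{thm:clear-pure} with $\Delta=b$. Publish $X$, and give each bidder her chosen bundle $S_s$. The billboard lemma gives joint privacy. Under the stated supply conditions, the first conclusion of the theorem holds with probability at least $1-\beta$. Assume that it does. For every bundle $S$,
\begin{equation}\label{eq:happy}
v_s(S_s)-p(S_s)\ge v_s(S_s)-p^s(S_s)-b\xi\ge v_s(S)-p^s(S)-b\xi\ge v_s(S)-p(S)-b\xi .
\end{equation}
This is the second conclusion.

Let $\mathrm{SW}=\sum_sv_s(S_s)$ and $\mathrm{Rev}=\sum_jp_jf_j(X)$. By the first conclusion, $\sum_jp_jC_j\le\mathrm{Rev}/(1-\alpha)$. Summing \eqref{eq:happy} with $S=\emptyset$ gives $\mathrm{Rev}\le\mathrm{SW}+nb\xi$. Summing it over the bundles of an optimal allocation gives
\[
\OPT\le\mathrm{SW}+nb\xi+\sum_jp_jC_j-\mathrm{Rev}\le\mathrm{SW}+nb\xi+\frac{\alpha}{1-\alpha}\mathrm{Rev}\le\frac{\mathrm{SW}+nb\xi}{1-\alpha}.
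\]
This is the third conclusion.
\end{proof}

\appendix
\section{Related Work}

\paragraph{Private markets.}
The use of private cutoffs, and our notions of approximate stability and school dominance, come from \cite{KMRW15}. The billboard model and the private auction problem come from \cite{HHRRW14}. Both papers simulate a market process with continually released counters, and so they protect its entire history. Hsu et al.\ also treat general gross substitutes valuations, with an additive welfare loss proportional to the total supply. For large $b$, that result and Theorem~\ref{thm:walras} are incomparable.

Dinitz, Li, Liu, and Zhou \cite{DLLZ25} applied MAT to private matchings, improving on \cite{HHRRW14} for bipartite matching. For general packing problems, Huang and Zhu \cite{HZ18} showed that the supply must grow like $\sqrt m$. Our auctions avoid this growth through the bound on bundle size and the substitutes condition.

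\paragraph{Privacy accounting.}
Running one AboveThreshold per coordinate and adding up a record's influence over the coordinates is the idea of \cite{DHLLSZ25}. Charging privacy loss to a stopping probability goes back to Gupta, Ligett, McSherry, Roth, and Talwar \cite{GLMRT10}. It was developed further in \cite{KMS21,CL23}, and was recently used for cut release in \cite{EKK26}. Those analyses follow a single sequential process in which each success uses up part of a person's budget. In deferred acceptance, a student can be present at many stops that are later undone, and Lemma~\ref{lem:hazard} does not charge her for them.

Gumbel noise, which is the distribution of our $\nu_{j,i}$, was used in AboveThreshold by Chaturvedi, Nguyen, and Nguyen \cite{CNN23}. The conversion of one-sided privacy into pure privacy by subsampling is due to Ghazi, Kamath, Kumar, Manurangsi, and Sealfon \cite{GKKMS24}. Our proof of \eqref{eq:gen} follows the posterior view of generalization in \cite{JLNRSS20}.

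\paragraph{Monotone systems.}
The description of stable matchings as fixed points of a monotone map is classical \cite{Ada00,Fle03,HM05}. The box argument in Lemma~\ref{lem:least} is the least action principle of abelian networks \cite{BL16}. Differentiating one coordinate at a time is in the spirit of Russo's formula in percolation, and the planting step is in the spirit of the Mecke formula for Poisson processes.

\end{document}
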